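\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}

\title[Unidirectional Euler-alignment with non-integrable kernels]{Global regularity for the unidirectional Euler-alignment system with a general non-integrable kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

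\begin{document}

\begin{abstract}
We consider the periodic Euler--alignment system in any dimension, with a radially nonincreasing communication kernel of L\'evy type. We prove that all non-vacuum unidirectional data generate global classical solutions if and only if the kernel is not integrable. No scaling, doubling or smoothness condition is imposed on the kernel, and its support may be arbitrarily small. The solutions converge to a traveling profile at the exponential rate given by the spectral gap of the limiting flock. The same conclusions hold for large data whose velocity takes values in a thin neighborhood of a line.
\end{abstract}

\maketitle

\section{Introduction}

The hydrodynamic description of Cucker--Smale flocking \cite{CS,HT} leads to the Euler--alignment system
\begin{equation}\label{eq:EAS}
\begin{cases}
\,\partial_t\rho+\nabla\cdot(\rho\bu)=0,\\[3pt]
\,\partial_t\bu+\bu\cdot\nabla\bu
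=\displaystyle \mathrm{p.v.}\int_{\R^d}\psi(x-y)\bigl(\bu(y)-\bu(x)\bigr)\rho(y)\dd y
\end{cases}
\end{equation}
for a density $\rho$ and a velocity $\bu$. We study it on $\T^d=(\R/2\pi\Z)^d$, under the sole assumption that
\begin{equation}\label{eq:K}
\psi\ge0\text{ is radial and nonincreasing in }|z|,\qquad
\int_{\R^d}\min\{1,|z|^2\}\psi(z)\dd z<\infty .
\end{equation}
The integral condition is the usual one under which the operator
\[
\cL f(x):=\mathrm{p.v.}\int_{\R^d}\psi(z)\bigl(f(x)-f(x+z)\bigr)\dd z
\]
is defined on smooth functions. The alignment force equals $-\cC(\rho,\bu)$, where
\[
\cC(\rho,\bu):=\cL(\rho\bu)-\bu\,\cL\rho .
\]
For $\psi=c_{d,\alpha}|z|^{-d-\alpha}$ with $0<\alpha<2$, the operator $\cL$ is the fractional Laplacian $\Lambda^\alpha$.

In one dimension, the quantity $G=\partial_xu-\cL\rho$ is conserved. For integrable kernels this gives a critical threshold, and solutions break down when $\partial_xu_0+\psi*\rho_0$ takes a negative value \cite{CCTT,Tan20}. For fractional kernels, all smooth periodic solutions without vacuum are global \cite{DKRT,ST1,ST2,ST3}. Vacuum has to be excluded \cite{Tan19,AC}. Perturbations of fractional kernels, including some that change sign, are treated in \cite{KT,MTX}.

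An and Ryzhik \cite{AR} pointed out the natural conjecture that non-integrability of a decreasing kernel is enough for global regularity. They proved it in one dimension for kernels milder than every fractional kernel, under a doubling condition, a H\"ormander--Mikhlin condition and further monotonicity conditions on $\int_r^\infty\psi$.

In higher dimensions, $G=\nabla\cdot\bu-\cL\rho$ satisfies
\begin{equation}\label{eq:G}
\partial_tG+\nabla\cdot(G\bu)=Q:=(\nabla\cdot\bu)^2-\operatorname{tr}\bigl((\nabla\bu)^2\bigr).
\end{equation}
For general flows with singular kernels, global solutions are known near aligned or constant states \cite{Sh,DMPW}. The source $Q$ vanishes for the unidirectional flows $\bu=u\,\be$, $\be\in\mathbb S^{d-1}$, introduced by Lear and Shvydkoy \cite{LS1}, who also proved their stability for smooth kernels. For these flows, however, $G$ gives no information on the derivatives of $u$ transverse to $\be$.

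For the fractional kernel, large unidirectional solutions were shown to be global by Lear and Shvydkoy \cite{LS2} when $1<\alpha<2$. The case $\alpha=1$ was settled by Li, Miao, Tan and Xue \cite{LMTX}, after partial results of Lear \cite{Lear}. Recently Tan and Xue \cite{TX} treated $0<\alpha<1$. Their proof is the closest to ours. It propagates scaling-critical moduli of continuity for $\rho$ and $\nabla\Lambda^{-\alpha}u$, and it uses the power law in a fractional Sobolev inequality, in a Kato--Ponce estimate and in the choice of the moduli.

In this paper we determine exactly which kernels in the class \eqref{eq:K} give unconditional regularity of unidirectional flows. Let
\[
\norm f{H^s_\psi}:=\norm f{H^s}+\norm{\cL f}{H^s},
\]
so that $H^s_\psi=H^{s+\alpha}$ in the fractional case. Fix an integer $m>d/2+1$. We say that a datum has \emph{size at most $M$} if $\rho_0>0$ and
\begin{equation}\label{eq:data}
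\norm{1/\rho_0}{L^\infty}+\norm{\rho_0}{H^m_\psi}+\norm{\bu_0}{H^{m+1}}\le M .
\end{equation}
It is \emph{unidirectional} if the range of $\bu_0$ lies on a line in $\R^d$, of any direction. By a \emph{solution} we mean one with $\rho>0$ and $(\rho,\bu)$ weakly continuous in time with values in $H^m_\psi\times H^{m+1}$. Such solutions are classical. We write $\bar\bu=\int\rho_0\bu_0\big/\int\rho_0$.

\begin{theorem}[Regularity and alignment of unidirectional flows]\label{thm:main}
Let $d\ge1$, let $m>d/2+1$ be an integer, and let $\psi$ satisfy \eqref{eq:K}.

\textup{(i)} Suppose that $\int\psi=\infty$. Then every unidirectional datum of finite size generates a unique global solution of \eqref{eq:EAS}, and
\begin{equation}\label{eq:main-bounds}
\sup_{t\ge0}\Bigl(\norm{1/\rho(t)}{L^\infty}+\norm{\rho(t)}{H^m_\psi}\Bigr)
+\int_0^\infty\norm{\cL^{1/2}\bu(t)}{H^{m+1}}^2\dd t<\infty .
\end{equation}
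There is a positive profile $\rho_\infty\in H^m_\psi$, with the same mass as $\rho_0$, such that
\begin{equation}\label{eq:main-decay}
\norm{\bu(t)-\bar\bu}{H^{m+1}}+\norm{\rho(t)-\rho_\infty(\cdot-t\bar\bu)}{H^{m-1}}\le Ce^{-\kappa_*t},\qquad t\ge0.
\end{equation}
Here
\[
\kappa_*:=\inf_f\frac{\int_{\T^d}\int_{\R^d}\psi(x-y)\rho_\infty(x)\rho_\infty(y)|f(x)-f(y)|^2\dd y\dd x}{2\int_{\T^d}\rho_\infty f^2\dd x}>0,
\]
the infimum being taken over nonzero $f\in C^1(\T^d)$ with $\int\rho_\infty f=0$.

\textup{(ii)} Suppose that $\int\psi<\infty$. Then there is a smooth unidirectional datum with $\rho_0\equiv1$ for which no global solution exists.
\end{theorem}

Part (ii) is the known threshold mechanism of \cite{CCTT,Tan20} and is included to complete the dichotomy. Part (i) contains the main theorem of \cite{TX}. For $d=1$ it proves the conjecture of \cite{AR} for all kernels satisfying \eqref{eq:K}. It applies, for instance, to
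\[
\frac{\one_{|z|<1}}{|z|^{d}\log(e/|z|)},\qquad
\frac{\one_{|z|<1}}{|z|^{d+2}\log^2(e/|z|)},\qquad
\sum_{j\ge1}R_j^{-d}\one_{|z|<R_j}\quad\text{with }R_j=2^{-j!}.
\]
All three kernels have compact support. The uniform lower bounds on the density in \cite{ST2,AR,LS2}, which yield exponential alignment there, require the periodized kernel to be bounded below. We do not need this.

The rate in \eqref{eq:main-decay} cannot be improved in general. Let $d\ge2$, let $\xi$ minimize the symbol $\ell$ of $\cL$ on $\Z^d\setminus\{0\}$, and let $\be\perp\xi$. Then $\rho\equiv1$, $\bu=e^{-\ell(\xi)t}\cos(\xi\cdot x)\be$ is a solution, and $\kappa_*=\ell(\xi)$.

Our estimates also give large global solutions that are not unidirectional.

\begin{theorem}[Nearly unidirectional flows]\label{thm:near}
Let $d$, $m$ and $\psi$ be as in Theorem~\ref{thm:main}\textup{(i)}. For every $M>0$ there is $\eta>0$ with the following property. If a datum has size at most $M$ and the range of $\bu_0$ lies within distance $\eta$ of a line, then all the conclusions of Theorem~\ref{thm:main}\textup{(i)} hold.
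\end{theorem}

We do not settle global regularity for arbitrary large data when $d\ge2$. That problem remains open.

We now outline the proof. From \cite{TX} we take the idea of working with the gradient of a potential, but we use a different potential. For $\bu=u\,\be$ we set
\[
\phi:=-\int_0^t\rho u\dd t',\qquad \Gamma:=\nabla\phi .
\]
Thus $\phi$ is the change in the cumulative mass along the flow lines. Primitives of the density are familiar in one dimension \cite{DKRT,LT}, and they were used for weak unidirectional solutions with locally integrable kernels in \cite{AL}. The point here is that $u-\cL\phi$ can be integrated explicitly along trajectories. As a result,
\[
\partial_t\Gamma+u\,\partial_\be\Gamma+\rho\,\cL\Gamma=f,\qquad
\norm f{L^\infty}\le C\bigl(1+\norm\Gamma{L^\infty}\bigr).
\]
No singular integral appears in $f$, so the maximum principle bounds $\Gamma$.

Next we prove that $\Gamma$ is uniformly continuous, by a two-point argument in the tradition of \cite{IL,KNV}. Related continuity estimates for linear equations were obtained, under structural assumptions on the kernel, in \cite{Si,KM,AR}. To avoid such assumptions, we build the barrier from dyadic steps. The height of a step is the mass of $\psi$ at that scale divided by the rate of transport and diffusion at that scale. A measure of similar form appears in \cite{KM,AR}. The total height turns out to be infinite for every non-integrable kernel.

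Finally, uniform continuity of $\Gamma$ makes the nonlinear terms small relative to the dissipation at high frequencies. A Littlewood--Paley estimate then gives the Sobolev bounds.

Section~\ref{sec:prelim} introduces a regularization and two auxiliary estimates. Section~\ref{sec:apriori} bounds the density and $\Gamma$. Section~\ref{sec:MOC} proves the continuity of $\Gamma$, and Section~\ref{sec:high} contains the higher-order estimates. The theorems are proved in Section~\ref{sec:global}, and the auxiliary estimates in Appendix~\ref{app}.

\subsection*{Notations}
Functions on $\T^d$ are identified with their periodic extensions. We write $\norm\cdot q$ for the norm of $L^q(\T^d)$, $\mean f$ for the mean of $f$, $B_r$ for the open ball of radius $r$ about the origin, and $\partial_\be=\be\cdot\nabla$. For $k\ge0$, $S_k$ is the standard smooth Fourier cutoff, with symbol equal to $1$ for $|\xi|\le2^k$ and to $0$ for $|\xi|\ge2^{k+1}$. We put $S_k=0$ for $k<0$ and $\Delta_k=S_k-S_{k-1}$. We use Bernstein's inequalities, Bony's decomposition and the bound $\norm{[\Delta_j,a]g}2\le C2^{-j}\norm{\nabla a}\infty\norm g2$; see \cite[Chapter~2]{BCD}.

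\section{Preliminaries}\label{sec:prelim}

Except in the proof of Theorem~\ref{thm:main}(ii), we assume \eqref{eq:K} and $\int\psi=\infty$.

\subsection{The kernel and its regularization}
Since $\psi$ is monotone, there is a positive measure $\mu$ on $(0,\infty)$ such that
\begin{equation}\label{eq:cake}
\psi=\int_0^\infty\one_{B_r}\dd\mu(r)\qquad\text{a.e.}
\end{equation}
Define
\[
K(r):=\int_{|z|>r}\psi(z)\dd z,\qquad \Phi(r):=\int_{\R^d}\min\{1,|z|^2/r^2\}\psi(z)\dd z .
\]
Then $K\le\Phi$, the function $\Phi$ is nonincreasing, and $r^2\Phi(r)$ is nondecreasing. The symbol $\ell(\xi)=\int(1-\cos\xi\cdot z)\psi(z)\dd z$ satisfies
\begin{equation}\label{eq:symbol}
c_d\,\Phi(1/|\xi|)\le\ell(\xi)\le C_d\,\Phi(1/|\xi|),\qquad\xi\ne0 .
\end{equation}
Indeed, for $\psi=\one_{B_r}$ both quantities are comparable to $r^d\min\{1,r^2|\xi|^2\}$, and \eqref{eq:cake} gives the general case. This comparison is well known \cite{BGR}.

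Choose smooth nonincreasing functions $\theta_n\ge0$ on $[0,\infty)$, equal to $1$ near $0$, that increase to $\one_{[0,1)}$. Set
\[
\psi_n(z):=\int_{[1/n,n]}\theta_n(|z|/r)\dd\mu(r).
\]
The kernels $\psi_n\in C_c^\infty(\R^d)$ satisfy \eqref{eq:K} and increase to $\psi$ a.e. We denote the associated objects by $\cL_n,\cC_n,\ell_n,K_n,\Phi_n$.

\emph{Convention.} Constants depend only on $d,m,\psi,M$ and on any other parameters that are explicitly fixed. The phrase ``for large $n$'' means for $n\ge n_0$, where $n_0$ has the same dependence. Constants never depend on $n$, on $t$, on the direction $\be$, or on the particular datum.

There are $c_0>0$ and $r_0\in(0,1]$ such that $\psi_n\ge c_0\one_{B_{r_0}}$ for large $n$. In particular $\ell_n\ge c$ on $\Z^d\setminus\{0\}$. Since $\int\psi=\infty$, for every $N$ there is $r_N>0$ such that
\begin{equation}\label{eq:large}
\Phi_n(r)\ge K_n(r)\ge N\qquad\text{for $r\le r_N$ and large $n$.}
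\end{equation}
Also, if $g$ attains its maximum at $x$ and $n\ge n'$, then
\begin{equation}\label{eq:max}
\cL_ng(x)\ge\cL_{n'}g(x)=\norm{\psi_{n'}}{L^1(\R^d)}\,g(x)-\psi_{n'}*g(x).
\end{equation}
We use \eqref{eq:max} as a simple substitute for the nonlinear maximum principle of \cite{CV}.

\subsection{Regularized solutions}
By Galilean invariance we may assume that $\bar\bu=0$. A \emph{regularized solution} is a solution of \eqref{eq:EAS} with kernel $\psi_n$ and with a smooth datum satisfying \eqref{eq:data} and $\bar\bu=0$. We omit the index $n$ from the solution.

Such solutions are constructed from the Lagrangian equation
\[
\ddot X(a)=\int_{\R^d}\psi_n\bigl(X(a)-X(b)\bigr)\bigl(\dot X(b)-\dot X(a)\bigr)\rho_0(b)\dd b,
\qquad X|_{t=0}=\mathrm{id},\quad\dot X|_{t=0}=\bu_0 .
\]
This is an ordinary differential equation for $X-\mathrm{id}$ in each space $C^k(\T^d)$. Its solution is global, because $\dot X$ stays in the convex hull of the range of $\bu_0$, and the derivatives in $a$ of each order satisfy linear differential inequalities. It defines a smooth solution of \eqref{eq:EAS} as long as $\det\nabla X>0$. Since $\rho(X,t)\det\nabla X=\rho_0$, a regularized solution continues as long as $\rho$ stays bounded.

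Mass and momentum are conserved, and $\norm{\bu(t)}\infty\le\norm{\bu_0}\infty$. Unidirectional data give $\bu=u\,\be$ with a fixed unit vector $\be$. The function $G=\nabla\cdot\bu-\cL_n\rho$ satisfies \eqref{eq:G}, and $\norm{G_0}{H^m}\le C$ because $\ell_n\le\ell$. We also have the energy identity
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\int_{\T^d}\rho|\bu|^2\dd x
=-\int_{\T^d}\int_{\R^d}\psi_n(x-y)\rho(x)\rho(y)|\bu(x)-\bu(y)|^2\dd y\dd x .
\end{equation}
Suppose that $\rho$ is bounded above and below by positive constants. Then the right side is at most $-c\int\rho|\bu-\mean\bu|^2$. This is at most $-c\int\rho|\bu|^2$, since the momentum vanishes. Hence, with constants depending on the density bounds,
\begin{equation}\label{eq:L2decay}
\norm{\bu(t)}2\le Ce^{-ct}.
\end{equation}

\subsection{Two auxiliary estimates}
The following lemmas are proved in Appendix~\ref{app}.

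\begin{lemma}\label{lem:comm}
For every kernel satisfying \eqref{eq:K} and every $k\ge3$,
\[
\norm{\cC(\Delta_kg,S_{k-3}v)}2\le C_d\,2^{-k}\Phi(2^{-k})\norm{\nabla S_{k-3}v}\infty\norm{\Delta_kg}2 .
\]
\end{lemma}

Given a smooth periodic function $\zeta$, we write
\begin{equation}\label{eq:AI}
A(x):=x-\zeta(x)\be,\qquad I[h](x):=\int_0^{\zeta(x)}h(x-s\be)\dd s .
\end{equation}
Then
\begin{equation}\label{eq:dI}
\nabla I[h]=(h\circ A)\nabla\zeta+I[\nabla h].
\end{equation}

\begin{lemma}\label{lem:comp}
Suppose that $A$ is a diffeomorphism of $\T^d$, that $\det\nabla A\ge1/L$, and that $\norm\zeta{W^{1,\infty}}\le L$. For each integer $k\ge1$ there is $C=C(d,k,L)$ such that
\begin{align*}
\norm{h\circ A}{H^k}&\le C\bigl(\norm h{H^k}+\norm{\nabla h}\infty\bigr)\bigl(1+\norm{\nabla\zeta}{H^{k-1}}\bigr),\\
\norm{I[h]}{H^k}&\le C\bigl(\norm h{H^k}+\norm h\infty\bigr)\bigl(1+\norm{\nabla\zeta}{H^{k-1}}\bigr).
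\end{align*}
\end{lemma}

\section{A priori bounds for the density and the potential gradient}\label{sec:apriori}

In this section and the next, $(\rho,u\be)$ is a unidirectional regularized solution and $D_t=\partial_t+u\partial_\be$. Since $Q=0$, the ratio $F=G/\rho$ satisfies $D_tF=0$. Thus $|F|\le F_*$ for a constant $F_*$, and
\begin{equation}\label{eq:rho}
\partial_\be u=\cL_n\rho+F\rho,\qquad D_t\rho=-\rho\,\cL_n\rho-F\rho^2 .
\end{equation}

\subsection{Uniform bounds on the density}

\begin{proposition}\label{prop:rho}
There are constants $0<\underline\rho\le\overline\rho$ such that, for large $n$, the solution is global and $\underline\rho\le\rho\le\overline\rho$.
\end{proposition}

\begin{proof}
Choose $n'$ with $\norm{\psi_{n'}}{L^1}\ge F_*+1$. Conservation of mass gives $\psi_{n'}*\rho\le C$. By \eqref{eq:max} and \eqref{eq:rho}, $\partial_t\rho\le-\rho(\rho-C)$ at a maximum point of $\rho$. This proves the upper bound and global existence.

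For the lower bound, we consider the mass of a segment,
\[
W(x,s,t):=\int_0^s\rho(x+\tau\be,t)\dd\tau,\qquad s>0.
\]
Let $\cL_n$ act in $x$. Integrating the first identity in \eqref{eq:rho} along the segment gives
\begin{equation}\label{eq:W}
\bigl|u(x+s\be)-u(x)-\cL_nW(x,s)\bigr|\le F_*W(x,s).
\end{equation}

\emph{Step 1: long segments.} We claim that $e^{-\cL_n}g\ge c\mean g$ whenever $g\ge0$. Write $\cL_n=\cL'+\cL''$, where $\cL'$ has kernel $c_0\one_{B_{r_0}}$. The operator $e^{-\cL''}$ preserves positivity and the mean. Moreover,
\[
e^{-\cL'}g=e^{-c_0|B_{r_0}|}\sum_{k\ge0}\frac{c_0^k}{k!}\,\one_{B_{r_0}}^{*k}*g,
\]
and $\one_{B_{r_0}}^{*k}$ is bounded below on $[-\pi,\pi]^d$ when $k$ is large. The claim follows.

By \eqref{eq:W}, $(\cL_n+F_*)W\ge-2\norm{u_0}\infty$. Hence $\frac{\mathrm d}{\mathrm d\tau}e^{-\tau(\cL_n+F_*)}W\le2\norm{u_0}\infty$. Integrating over $0\le\tau\le1$, we find
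\[
W\ge ce^{-F_*}s\mean{\rho_0}-2\norm{u_0}\infty .
\]
So there is a constant $S\ge1$ such that $W(x,s,t)\ge1$ for all $s\ge S$.

\emph{Step 2: short segments.} Put $s_0=r_0/4$ and $U=\{z\in B_{r_0}:0<z\cdot\be<s_0/2\}$. Choose $\beta>0$ so large that
\begin{equation}\label{eq:beta}
c_0\int_U\bigl(e^{2\beta z\cdot\be}-2\bigr)\dd z>F_* .
\end{equation}
Let $b(s)=b_0(e^{\beta s}-e^{\beta s_0})$, where $b_0>0$ is so small that $b(S+s_0)<\min\{1,s_0/M\}$. We claim that
\begin{equation}\label{eq:Wb}
W(x,s,t)>b(s)\qquad\text{for }s_0\le s\le S+s_0 .
\end{equation}
This holds at $t=0$. At a first time of failure there is a contact point $(x,s)$, and $s_0<s<S$ by Step~1. There $\partial_\be W=0$ and $\partial_sW=b'(s)$. In other words, $\rho(x)=\rho(x+s\be)=b'(s)$. The continuity equation then gives
\[
0\ge\partial_tW=-b'(s)\bigl(u(x+s\be)-u(x)\bigr).
\]
By \eqref{eq:W}, it follows that $-\cL_nW(x,s)\le F_*b(s)$.

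Now let $z\in U$, $\tau=z\cdot\be$ and $\bar z=z-2\tau\be$. The segments of length $s$ starting at $x+\bar z$ and at $x+z$ together cover the segment of length $s+2\tau$ starting at $x+\bar z$. Therefore
\[
W(x+z,s)+W(x+\bar z,s)\ge b(s+2\tau)\ge e^{2\beta\tau}b(s).
\]
Since $x$ minimizes $W(\cdot,s)$, we may discard part of the integral defining $\cL_nW$. We obtain
\[
-\cL_nW(x,s)\ge c_0\int_U\bigl(W(x+z,s)+W(x+\bar z,s)-2b(s)\bigr)\dd z>F_*b(s)
\]
by \eqref{eq:beta}. This contradiction proves \eqref{eq:Wb}.

\emph{Step 3: conclusion.} Take $s=2s_0$ in \eqref{eq:Wb} and integrate over transverse shifts of length less than $r_0/2$. This gives $\int_{B_{r_0}}\rho(x+z,t)\dd z\ge c_1>0$ for all $x$ and $t$. At a minimum point of $\rho$, equation \eqref{eq:rho} now yields
\[
\partial_t\rho\ge\rho\bigl(c_0c_1-(c_0|B_{r_0}|+F_*)\rho\bigr).
\]
The lower bound follows.
\end{proof}

\subsection{The potential-gradient equation}
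Define
\[
\phi:=-\int_0^t\rho u\dd t',\qquad\Gamma:=\nabla\phi,\qquad\vartheta:=u-\cL_n\phi .
\]
The continuity equation gives
\begin{equation}\label{eq:reconstruct}
\rho=\rho_0+\be\cdot\Gamma,\qquad\nabla u=\cL_n\Gamma+\nabla\vartheta .
\end{equation}
Hence $D_t\phi=-u\rho_0$. The velocity equation gives $\partial_t\vartheta=-u\partial_\be u+u\cL_n\rho$. Since $\partial_\be\vartheta=\partial_\be u-\cL_n(\rho-\rho_0)$, we get $D_t\vartheta=u\,\cL_n\rho_0$.

Write the inverse of the flow map as $A(x,t)=x-\zeta(x,t)\be$. Trajectories are straight and are traversed with speed $u$, so both equations can be integrated. In the notation \eqref{eq:AI},
\begin{equation}\label{eq:explicit}
\phi=-I[\rho_0],\qquad\vartheta=u_0\circ A+I[\cL_n\rho_0],\qquad F=F_0\circ A .
\end{equation}
By \eqref{eq:dI},
\begin{equation}\label{eq:dzeta}
\nabla\zeta=-\frac{\Gamma+I[\nabla\rho_0]}{\rho_0\circ A}.
\end{equation}
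Finally, $\partial_t\Gamma=-\nabla(\rho u)$ and \eqref{eq:reconstruct} give
\begin{equation}\label{eq:Gamma}
D_t\Gamma+\rho\,\cL_n\Gamma=f,\qquad f:=-u\nabla\rho_0-\rho\nabla\vartheta,\qquad\Gamma|_{t=0}=0 .
\end{equation}

\subsection{The \texorpdfstring{$L^\infty$}{L-infinity} bound}

\begin{proposition}\label{prop:Gamma}
For large $n$, the functions $\phi,\Gamma,\zeta,\nabla\zeta,\nabla\vartheta$ and $f$ are bounded by a constant on $\T^d\times[0,\infty)$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:rho} and \eqref{eq:L2decay} give $\norm\phi2\le C$. Put $\Gamma_*(t)=\max_i\norm{\Gamma_i(t)}\infty$. Then $\norm\phi\infty\le C(1+\Gamma_*)$, and $|\zeta|\le M|\phi|$ by \eqref{eq:explicit}. The functions $u_0$, $\rho_0$ and $\cL_n\rho_0$ are bounded in $H^m\subset W^{1,\infty}$. So \eqref{eq:dI}, \eqref{eq:explicit} and \eqref{eq:dzeta} imply
\[
|\zeta|+|\nabla\zeta|+|\nabla\vartheta|+|f|\le C_1(1+\Gamma_*).
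\]
Choose $n'$ with $\underline\rho\norm{\psi_{n'}}{L^1}\ge C_1+1$. We have $|\psi_{n'}*\Gamma_i|=|\partial_i\psi_{n'}*\phi|\le C$. Evaluate \eqref{eq:Gamma} at a point where $\pm\Gamma_i=\Gamma_*$. There $\pm\cL_n\Gamma_i\ge0$, and \eqref{eq:max} gives $\Gamma_*'\le-\Gamma_*+C$ for a.e.\ $t$. Hence $\Gamma_*$ is bounded, and the other bounds follow.
\end{proof}

\section{Propagation of a modulus of continuity}\label{sec:MOC}

The aim of this section is the following statement.

\begin{proposition}\label{prop:UC}
For every $\eps>0$ there is $r>0$ such that, for large $n$ and each $i$,
\[
|\Gamma_i(x,t)-\Gamma_i(y,t)|\le\eps\qquad\text{whenever }|x-y|\le r,\ t\ge0 .
\]
\end{proposition}

\subsection{The modulus of the velocity}
We distinguish two cases, and define an exponent $q$ and a function $\Psi$ by
\[
\begin{aligned}
&q=1,&&\Psi(r)=\int_{\R^d}\min\{1,|z|/r\}\psi(z)\dd z,&&\text{if }\int_{B_1}|z|\psi(z)\dd z<\infty,\\
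&q=2,&&\Psi(r)=\Phi(r)+1/r,&&\text{if }\int_{B_1}|z|\psi(z)\dd z=\infty .
\end{aligned}
\]
In both cases $\Psi$ is nonincreasing, $r^q\Psi(r)$ is nondecreasing, and $\Phi_n\le\Phi\le\Psi$. We also have
\begin{equation}\label{eq:umod}
|u(x)-u(y)|\le Cr\Psi(r)\qquad\text{for }|x-y|\le r\le1 .
\end{equation}
For $q=2$ this follows from the boundedness of $u$. For $q=1$ it follows from $u=\vartheta+\cL_n\phi$, the bound on $\nabla\vartheta$, and the estimate
\[
|\cL_n\phi(x)-\cL_n\phi(y)|\le2\norm\Gamma\infty\int_{\R^d}\min\{|z|,r\}\psi(z)\dd z .
\]

The next lemma is what allows us to dispense with any scaling assumption.

\begin{lemma}\label{lem:div}
$\displaystyle\int_{B_1}\frac{\psi(z)}{\Psi(|z|)}\dd z=\infty$.
\end{lemma}

\begin{proof}
Suppose that the integral is finite. Choose $r_*\le1$ so that its part over $B_{r_*}$ is at most $1/2$. The two monotonicity properties of $\Psi$ give
\[
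\Psi(|z|)\min\{1,(|z|/r)^q\}\le\Psi(r)\qquad\text{for all $z\ne0$ and $r>0$.}
\]
Therefore
\[
\int_{\R^d}\min\{1,(|z|/r)^q\}\psi(z)\dd z\le\tfrac12\Psi(r)+K(r_*).
\]
If $q=1$, the left side is $\Psi(r)$, so $\Psi$ is bounded. Letting $r\to0$ gives $\int\psi<\infty$, a contradiction. If $q=2$, the left side is $\Psi(r)-1/r$, so $\Psi(r)\le C/r$ for $r\le1$. Then $\int_{B_1}|z|\psi\le C\int_{B_1}\psi/\Psi<\infty$, again a contradiction.
\end{proof}

\subsection{The barrier}
For $j\ge3$, set
\[
r_j=2^{-j},\qquad\mathcal A_j=\{4r_j<|z|\le8r_j\},\qquad w_j=\frac1{\Psi(r_j)}\int_{\mathcal A_j}\psi(z)\dd z .
\]
On $\mathcal A_j$ we have $\Psi(r_j)\le64\Psi(|z|)$. Hence $\sum_jw_j=\infty$ by Lemma~\ref{lem:div}.

Fix a smooth, radial, nondecreasing function $\chi$ that vanishes on $B_1$ and equals $1$ outside $B_2$. For integers $3\le J\le J'$, define
\[
\omega(z):=\sum_{j=J}^{J'}w_j\,\chi(z/r_j).
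\]

\begin{lemma}\label{lem:barrier}
There is a constant $C_2$, independent of $J$ and $J'$, such that for large $n$ (depending on $J$ and $J'$) and all $x\ne y$,
\[
|u(x)-u(y)|\,|\nabla\omega(x-y)|+2\overline\rho\,\bigl(-\cL_n\omega(x-y)\bigr)_+\le C_2K_n(2|x-y|).
\]
\end{lemma}

\begin{proof}
Put $z=x-y$ and $\chi_j=\chi(\cdot/r_j)$. If $|z|\ge2r_j$, then $z$ is a maximum point of $\chi_j$. In that case $\nabla\chi_j(z)=0$ and $-\cL_n\chi_j(z)\le0$. If $|z|<2r_j$, then $|u(x)-u(y)||\nabla\chi_j(z)|\le C\Psi(r_j)$ by \eqref{eq:umod}. Taylor's formula and the evenness of $\psi_n$ also give $|\cL_n\chi_j(z)|\le C\Phi_n(r_j)\le C\Psi(r_j)$. So the left side is at most
\[
C\sum_{J\le j\le J',\ 2r_j>|z|}\ \int_{\mathcal A_j}\psi .
\]
For large $n$, we have $\int_{\mathcal A_j}\psi\le2\int_{\mathcal A_j}\psi_n$ for each of these finitely many $j$. The annuli in the sum are disjoint and lie outside $B_{2|z|}$. The lemma follows.
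\end{proof}

\subsection{The breakthrough scenario}

\begin{proof}[Proof of Proposition~\ref{prop:UC}]
Let $v=\Gamma_i$, and let $C_3$ bound $|v|$ and $|f_i|$. We choose the parameters in the following order. First set $\delta=2^{-d-1}\underline\rho\,\eps/C_2$. Next, by \eqref{eq:large}, choose $J$ so that
\begin{equation}\label{eq:J}
2^{-d-1}\underline\rho\,\eps\,K_n(4r_J)>2C_3\qquad\text{for large }n.
\end{equation}
Finally, choose $J'$ so that $\delta\sum_{j=J}^{J'}w_j>2C_3$. We claim that
\begin{equation}\label{eq:MOC}
v(x,t)-v(y,t)<\eps+\delta\omega(x-y)\qquad\text{for all }x,y\in\R^d,\ t\ge0 .
\end{equation}
Since $\omega$ vanishes on $B_{r_{J'}}$, this proves the proposition.

Inequality \eqref{eq:MOC} holds at $t=0$. It also holds whenever $x=y$ or $|x-y|\ge2r_J$. If it fails, then by periodicity there are a first time and a pair $x,y$ at which equality holds, with $0<R:=|x-y|<2r_J$. At this contact,
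\[
\nabla v(x)=\nabla v(y)=\delta\nabla\omega(x-y),\qquad\partial_t\bigl(v(x)-v(y)\bigr)\ge0 .
\]
The functions
\[
g_1(z)=\eps+\delta\omega(z-y)-v(z)+v(y),\qquad g_2(z)=\eps+\delta\omega(x-z)-v(x)+v(z)
\]
are nonnegative, and $g_1(x)=g_2(y)=0$. Applying $\cL_n$ to them at $x$ and $y$, respectively, we get
\begin{align*}
\cL_nv(x)&=\int_{\R^d}\psi_n(x-z)g_1(z)\dd z+\delta\cL_n\omega(x-y),\\
-\cL_nv(y)&=\int_{\R^d}\psi_n(y-z)g_2(z)\dd z+\delta\cL_n\omega(x-y).
\end{align*}
Suppose that $|z-y|\ge R$. Then $\omega(z-y)\ge\omega(x-y)$, so
\[
g_1(z)+g_2(z)=\eps+\delta\bigl(\omega(z-y)+\omega(x-z)-\omega(x-y)\bigr)\ge\eps .
\]
For such $z$, both $\psi_n(x-z)$ and $\psi_n(y-z)$ are at least $\psi_n(2(z-y))$. It follows that
\[
\rho(x)\cL_nv(x)-\rho(y)\cL_nv(y)\ge2^{-d}\underline\rho\,\eps K_n(2R)-2\overline\rho\,\delta\bigl(-\cL_n\omega(x-y)\bigr)_+ .
\]
Combining this with \eqref{eq:Gamma}, Lemma~\ref{lem:barrier} and \eqref{eq:J}, we obtain
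\[
\partial_t\bigl(v(x)-v(y)\bigr)\le-\bigl(2^{-d}\underline\rho\,\eps-C_2\delta\bigr)K_n(2R)+2C_3<0 .
\]
This contradiction proves \eqref{eq:MOC}.
\end{proof}

\section{Higher-order estimates}\label{sec:high}

Set $\lambda_k=\Phi_n(2^{-k})$. For large $n$,
\[
c\le\lambda_0\le C,\qquad\lambda_k\le\lambda_{k+1}\le4\lambda_k .
\]
By \eqref{eq:symbol}, $\ell_n$ is comparable to $\lambda_k$ on the spectrum of $\Delta_k$ when $k\ge1$. We shall use the quantity
\[
\cN(t):=\norm{1/\rho}\infty+\norm\rho{H^{m-1}}+\norm G{H^{m-1}}+\norm\bu{H^m}.
\]
We first bound $\cN$ for unidirectional solutions. We then show that a bound on $\cN$ controls one more derivative, for any solution.

\subsection{A frequency-localized energy inequality}

\begin{lemma}\label{lem:flat}
Suppose that $|g|\le L$ and that $|g(x)-g(y)|\le\eps$ for $|x-y|\le r$. Then there is $k_0=k_0(\eps,r,L)$ such that, for large $n$ and all $k\ge k_0$,
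\[
\norm{g-S_kg}\infty+2^{-k}\norm{\nabla S_kg}\infty+\lambda_k^{-1}\norm{\cL_nS_kg}\infty\le C_d\,\eps .
\]
\end{lemma}

\begin{proof}
Let $2^{-k}\le r$. Then $|g(x)-g(y)|\le\eps(1+2^k|x-y|)$ for all $x,y$. The convolution formula for $S_k$ bounds the first two terms, and it also gives $\norm{\nabla^2S_kg}\infty\le C_d\eps4^k$. Split the integral defining $\cL_nS_kg$ at $|z|=2^{-k}$ and at $|z|=r$. This gives $\norm{\cL_nS_kg}\infty\le C_d(\eps\lambda_k+LK(r))$. Now use \eqref{eq:large}.
\end{proof}

\begin{proposition}\label{prop:LP}
Let $s\in\{m,m+1\}$ and $L\ge1$. There is $\eps=\eps(d,m,L)>0$ with the following property. Suppose that a regularized solution, not necessarily unidirectional, satisfies $1/L\le\rho\le L$ and
\begin{equation}\label{eq:small}
\norm{\rho-S_k\rho}\infty+2^{-k}\norm{\nabla S_k\rho}\infty+\lambda_k^{-1}\bigl(\norm{\cL_nS_k\rho}\infty+\norm{\nabla S_k\bu}\infty\bigr)\le\eps
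\quad\text{for }k\ge k_0
\end{equation}
on a time interval. Then there is a quantity $E_s(t)$, comparable to $\norm\bu{H^s}^2$, such that for each $\gamma>0$ and large $n$,
\begin{equation}\label{eq:LP}
E_s'+\gamma E_s+c\norm{\cL_n^{1/2}\bu}{H^s}^2\le C_\gamma\norm\bu2^2+CR_s,
\end{equation}
where
\[
R_s:=\sum_{k\ge3}\lambda_k^{-1}\norm{\nabla S_{k-3}\bu}\infty^2\,4^{k(s-1)}\norm{\Delta_kG}2^2 .
\]
The constants may depend on $L$ and $k_0$, but only $C_\gamma$ depends on $\gamma$.
\end{proposition}

\begin{proof}
Let $j\ge j_0:=k_0+10$, and put
\[
\mathbf v=\Delta_j\bu,\qquad\Sigma_j=\sum_{k\ge j-5}\lambda_k\norm{\Delta_k\bu}2 .
\]
We apply $\Delta_j$ to the velocity equation and test against $\mathbf v$.

\emph{The transport term.} The difference $\Delta_j(\bu\cdot\nabla\bu)-S_j\bu\cdot\nabla\mathbf v$ is the sum of the terms
\[
[\Delta_j,S_{k-3}\bu]\cdot\nabla\Delta_k\bu+(S_{k-3}-S_j)\bu\cdot\nabla\Delta_j\Delta_k\bu,\qquad|k-j|\le5,
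\]
and the terms $\Delta_j(\Delta_k\bu\cdot\nabla S_{k+2}\bu)$, $k\ge j-5$. By \eqref{eq:small}, its $L^2$ norm is at most $C_d\eps\Sigma_j$. Integration by parts gives $|\int(S_j\bu\cdot\nabla\mathbf v)\cdot\mathbf v|\le C_d\eps\lambda_j\norm{\mathbf v}2^2$.

\emph{The alignment term.} We write $\cC_n(\rho,\bu)=\mathrm I+\mathrm{II}+\mathrm{III}$, where
\begin{gather*}
\mathrm I=\sum_k\cL_n(S_{k-3}\rho\,\Delta_k\bu),\qquad
\mathrm{II}=\sum_k\cC_n(\Delta_k\rho,S_{k-3}\bu),\\
\mathrm{III}=\sum_{|k-k'|\le2}\cL_n(\Delta_{k'}\rho\,\Delta_k\bu)-\sum_k\Delta_k\bu\;\cL_nS_{k+2}\rho .
\end{gather*}
Only the indices $k\ge j-5$ contribute to $\Delta_j\mathrm{III}$. Hence $\norm{\Delta_j\mathrm{III}}2\le C_d\eps\Sigma_j$.

Next,
\[
\Delta_j\mathrm I=\cL_n(S_j\rho\,\mathbf v)+\cL_n\sum_{|k-j|\le5}\Bigl([\Delta_j,S_{k-3}\rho]\Delta_k\bu+(S_{k-3}\rho-S_j\rho)\Delta_j\Delta_k\bu\Bigr).
\]
Tested against $\mathbf v$, the second term is at most $C_d\eps\Sigma_j\norm{\mathbf v}2$ in absolute value. For the first term, take $\eps\le1/(2L)$, so that $S_j\rho\ge1/(2L)$. Then
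\begin{align*}
\int\cL_n(S_j\rho\,\mathbf v)\cdot\mathbf v
&=\frac12\iint S_j\rho(x)\psi_n(z)|\mathbf v(x)-\mathbf v(x+z)|^2\dd z\dd x+\frac12\int|\mathbf v|^2\cL_nS_j\rho\\
&\ge\bigl(c_dL^{-1}-\eps\bigr)\lambda_j\norm{\mathbf v}2^2 .
\end{align*}

Finally, $\cL_n\rho=\nabla\cdot\bu-G$ gives $\lambda_k\norm{\Delta_k\rho}2\le C_d(2^k\norm{\Delta_k\bu}2+\norm{\Delta_kG}2)$. By Lemma~\ref{lem:comm},
\[
\norm{\Delta_j\mathrm{II}}2\le C_d\eps\Sigma_j+C_d\sum_{|k-j|\le5}2^{-k}\norm{\nabla S_{k-3}\bu}\infty\norm{\Delta_kG}2 .
\]

\emph{Summation.} Put
\[
a_j=\lambda_j^{1/2}2^{js}\norm{\Delta_j\bu}2,\qquad
b_k=\lambda_k^{-1/2}2^{k(s-1)}\norm{\nabla S_{k-3}\bu}\infty\norm{\Delta_kG}2 .
\]
Since $(\lambda_k/\lambda_j)^{1/2}\le C2^{k-j}$ for $k\ge j-5$, the preceding estimates give
\[
\frac12\frac{\mathrm d}{\mathrm dt}4^{js}\norm{\Delta_j\bu}2^2+\frac{c_d}La_j^2
\le C_{d,m}\,a_j\Bigl(\eps\sum_{k\ge j-5}2^{(j-k)(s-1)}a_k+\sum_{|k-j|\le5}b_k\Bigr).
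\]
Define $E_s=\int\rho|\bu|^2+\sum_{j\ge j_0}4^{js}\norm{\Delta_j\bu}2^2$. Its first term is nonincreasing by \eqref{eq:energy}. Sum over $j\ge j_0$, using $s>1$ and Young's inequality, and fix $\eps$ small. The frequencies below $j_0$ are controlled by $\norm\bu2$, so
\[
E_s'+c\sum_{j\ge0}a_j^2\le C\norm\bu2^2+CR_s .
\]
By \eqref{eq:large}, $\gamma E_s\le\frac c2\sum_ja_j^2+C_\gamma\norm\bu2^2$ for large $n$. This proves \eqref{eq:LP}.
\end{proof}

\subsection{The Sobolev bound for unidirectional solutions}

\begin{proposition}\label{prop:low}
For large $n$, every unidirectional regularized solution satisfies $\sup_{t\ge0}\cN(t)\le C$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:Gamma} and~\ref{prop:UC}, Lemma~\ref{lem:flat} applies to the components of $\Gamma$ with arbitrarily small $\eps$. The same is true for $\rho=\rho_0+\be\cdot\Gamma$. Since $\nabla u=\cL_n\Gamma+\nabla\vartheta$ and $\nabla\vartheta$ is bounded, \eqref{eq:small} holds for a suitable $k_0$. Since $u$ is bounded, we also have $\norm{\nabla S_ku}\infty\le C\lambda_k$ for all $k\ge0$. Hence
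\[
R_m\le C\norm G*^2,\qquad\text{where}\quad\norm g*^2:=\sum_{k\ge0}\lambda_k4^{k(m-1)}\norm{\Delta_kg}2^2 .
\]

We estimate $\norm G*$ by means of \eqref{eq:explicit}. Lemma~\ref{lem:comp} applies to $A$, by Proposition~\ref{prop:Gamma} and because $\det\nabla A=\rho/(\rho_0\circ A)$ is bounded below. Apply it to $1/\rho_0$ and to $\nabla\rho_0$ in \eqref{eq:dzeta}. The product estimate in $H^{k-1}\cap L^\infty$ then gives
\[
\norm{\nabla\zeta}{H^{k-1}}\le C\bigl(1+\norm\phi{H^k}+\norm{\nabla\zeta}{H^{k-2}}\bigr),\qquad2\le k\le m .
\]
By induction, $\norm{\nabla\zeta}{H^{m-1}}\le C(1+\norm\phi{H^m})$. A second application of Lemma~\ref{lem:comp} yields
\[
\norm F{H^m}+\norm\vartheta{H^m}\le C\bigl(1+\norm\phi{H^m}\bigr).
\]
By \eqref{eq:symbol} and \eqref{eq:large}, for every $N$ and for large $n$ we have $N\norm\phi{H^m}\le\norm{\cL_n\phi}{H^m}+C_N\norm\phi2$. Recall that $\cL_n\phi=u-\vartheta$ and that $\norm\phi2\le C$. Taking $N$ large, we conclude that
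\begin{equation}\label{eq:elliptic}
\norm\phi{H^m}+\norm{\cL_n\phi}{H^m}+\norm F{H^m}\le C\bigl(1+\norm u{H^m}\bigr).
\end{equation}

The bounds $c\le\lambda_k\le C4^k$ imply
\[
\norm F*\le C\norm F{H^m},\qquad
\norm\rho*\le\norm{\rho_0}*+\norm{\partial_\be\phi}*\le C\bigl(1+\norm{\cL_n\phi}{H^m}\bigr).
\]
Since $m-1>0$ and $\lambda_k\le\lambda_{k+1}\le4\lambda_k$, Bony's decomposition gives the usual product estimate
\[
\norm{\rho F}*\le C\bigl(\norm\rho\infty\norm F*+\norm\rho*\norm F\infty\bigr).
\]
Therefore $\norm G*\le C(1+\norm u{H^m})$ and $R_m\le C(1+E_m)$.

Taking $\gamma$ large in \eqref{eq:LP}, we get $E_m'+E_m\le C$. So $\norm u{H^m}$ is bounded uniformly in time. The same then holds for $\norm\rho*$ and $\norm G*$, which control the corresponding $H^{m-1}$ norms.
\end{proof}

\subsection{The top-order bound and exponential decay}

\begin{proposition}\label{prop:top}
Fix $L\ge1$. There is $\kappa>0$ such that the following holds for large $n$. If a regularized solution, not necessarily unidirectional, satisfies $\cN\le L$ on $[0,T]$, then on this interval
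\begin{equation}\label{eq:top}
\norm\rho{H^m}+\norm{\cL_n\rho}{H^m}+\norm G{H^m}+e^{\kappa t}\norm\bu{H^{m+1}}\le C .
\end{equation}
Moreover, for each $\gamma>0$ and large $n$,
\begin{equation}\label{eq:top2}
E_{m+1}'+\gamma E_{m+1}+c\norm{\cL_n^{1/2}\bu}{H^{m+1}}^2\le C_\gamma\norm\bu2^2 .
\end{equation}
The constants depend on $L$ but not on $T$.
\end{proposition}

\begin{proof}
Since $m-1>d/2$, the density is bounded in a H\"older space, and $\nabla\bu$ and $G$ are bounded. Thus \eqref{eq:small} holds, by Lemma~\ref{lem:flat} and \eqref{eq:large}. Interpolating \eqref{eq:L2decay} with the $H^m$ bound gives $\norm\bu2+\norm{\nabla\bu}\infty\le Ce^{-2\kappa t}$ for some $\kappa>0$.

Write $E=E_{m+1}$ and $Y=\norm G{H^m}^2$. We have $R_{m+1}\le C\norm{\nabla\bu}\infty^2Y$. So \eqref{eq:LP} with $\gamma=2\kappa$ gives
\[
(e^{2\kappa t}E)'\le Ce^{-2\kappa t}(1+Y).
\]
The standard commutator and product estimates, applied to \eqref{eq:G}, give
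\[
Y'\le C\norm{\nabla\bu}\infty Y+C\bigl(\norm G\infty+\norm{\nabla\bu}\infty\bigr)E^{1/2}Y^{1/2}
\le Ce^{-\kappa t}\bigl(Y+e^{2\kappa t}E\bigr).
\]
By Gr\"onwall's inequality, $Y+e^{2\kappa t}E\le C$. The bounds on the density follow from $\cL_n\rho=\nabla\cdot\bu-G$ and from $\ell_n\ge c$ on nonzero modes. This proves \eqref{eq:top}. Now $R_{m+1}\le CE$, and \eqref{eq:top2} follows from \eqref{eq:LP} with a larger $\gamma$.
\end{proof}

\section{Global regularity and asymptotic alignment}\label{sec:global}

\subsection{Compactness and uniqueness}

\begin{lemma}\label{lem:compact}
Let $(\rho^i,\bu^i)$ be regularized solutions with kernels $\psi_{n_i}$, where $n_i\to\infty$. Suppose that $\cN\le L$ on $[0,T_i)$ and that $T_i\to T_\infty\in[0,\infty]$. If $T_i<\infty$, extend the solution as a constant in time after $T_i$. Then a subsequence of $(\rho^i,G^i,\bu^i)$ converges in $H^{m-1}\times H^{m-1}\times H^m$, uniformly on $[0,\infty)$, to a limit $(\rho,\nabla\cdot\bu-\cL\rho,\bu)$. On $[0,T_\infty)$, the pair $(\rho,\bu)$ is a solution of \eqref{eq:EAS} and satisfies \eqref{eq:top} with $\cL$ in place of $\cL_n$.
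\end{lemma}

\begin{proof}
Symmetrizing the alignment integral in $z$, we can bound its integrand by
\[
C\norm{\rho^i}{C^1}\norm{\bu^i}{C^2}\min\{1,|z|^2\}\psi(z).
\]
With \eqref{eq:top}, this gives $\norm{\partial_t\rho^i}2+\norm{\partial_t\bu^i}2\le Ce^{-\kappa t}$. We apply the Arzel\`a--Ascoli theorem on $[0,\infty]$ and interpolate. Along a subsequence, $(\rho^i,\bu^i)$ converges in $H^{s}\times H^{s+1}$ for every $s<m$, uniformly in time. In particular it converges in $C^1\times C^2$, and dominated convergence lets us pass to the limit in \eqref{eq:EAS}.

The functions $G^i$ are bounded in $H^m$, and each of their Fourier coefficients converges uniformly in time. Hence they converge uniformly in $H^{m-1}$. The bounds pass to the limit by Fatou's lemma in Fourier variables, and they imply weak continuity in time.
\end{proof}

\begin{lemma}\label{lem:unique}
Two solutions of \eqref{eq:EAS} with the same datum coincide.
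\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Cneg}
\norm{\cC(\sigma,v)}2\le C\norm\sigma{H^{-1}_\psi}\norm v{H^{m+1}} .
\end{equation}
Write
\[
\cC(\sigma,v)=\sum_k\cC(\Delta_k\sigma,S_{k-3}v)+\sum_k\cC(S_{k+2}\sigma,\Delta_kv).
\]
The first sum is controlled by Lemma~\ref{lem:comm} and almost orthogonality. The $k$th term of the second sum has norm at most $C\Phi(2^{-k})\norm{S_{k+2}\sigma}2\norm{\Delta_kv}\infty$. For $j\le k+2$,
\[
\Phi(2^{-k})\norm{\Delta_j\sigma}2\le C4^{k-j}\Phi(2^{-j})\norm{\Delta_j\sigma}2\le C4^k2^{-j}\norm\sigma{H^{-1}_\psi}.
\]
Finally, $\sum_k4^k\norm{\Delta_kv}\infty\le C\norm v{H^{m+1}}$ because $m+1>d/2+2$. This proves \eqref{eq:Cneg}.

Let $(\rho_1,\bu_1)$ and $(\rho_2,\bu_2)$ be two solutions on $[0,T]$, and allow constants to depend on them. Put $\mathbf w=\bu_1-\bu_2$, $\sigma=\rho_1-\rho_2$ and $g=G_1-G_2$. Test the equation for $\mathbf w$ against $\rho_1\mathbf w$. We have $\int\rho_1\mathbf w\cdot\cC(\rho_1,\mathbf w)\ge0$ and $\cL\sigma=\nabla\cdot\mathbf w-g$. So \eqref{eq:Cneg} gives
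\[
\frac{\mathrm d}{\mathrm dt}\int\rho_1|\mathbf w|^2\le C\norm{\mathbf w}2\bigl(\norm{\mathbf w}2+\norm\sigma{H^{-1}}+\norm g{H^{-1}}\bigr).
\]
The other two differences satisfy
\[
\partial_t\sigma+\nabla\cdot(\sigma\bu_1)=-\nabla\cdot(\rho_2\mathbf w),\qquad
\partial_tg+\nabla\cdot(g\bu_1)=-\nabla\cdot(G_2\mathbf w)+Q_1-Q_2 .
\]
Both right sides are bounded in $H^{-1}$ by $C\norm{\mathbf w}2$, since $\bu_1,\bu_2\in C^2$. By duality with the transport equation in $H^1$,
\[
\norm{\sigma(t)}{H^{-1}}+\norm{g(t)}{H^{-1}}\le C\int_0^t\norm{\mathbf w}2\dd t' .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Assume that $\bar\bu=0$. Mollify the datum with a nonnegative mollifier at scale $1/n$, and subtract the new density-weighted mean velocity, which tends to zero. The resulting data are smooth and unidirectional. For large $n$ their size exceeds the original size by at most one. Proposition~\ref{prop:low} and Lemma~\ref{lem:compact} give a global solution, which is unique by Lemma~\ref{lem:unique}.

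The bound \eqref{eq:main-bounds} follows from \eqref{eq:top} and from integrating \eqref{eq:top2} in time. From \eqref{eq:top2} we also obtain, for every $\gamma>0$,
\begin{equation}\label{eq:smoothing}
\norm{\bu(t)}{H^{m+1}}^2\le Ce^{-\gamma t}+C_\gamma\int_0^te^{-\gamma(t-t')}\norm{\bu(t')}2^2\dd t' .
\end{equation}
The continuity equation gives
\begin{equation}\label{eq:rhot}
\norm{\partial_t\rho}{H^{m-1}}\le C\norm\rho{H^m}\norm\bu{H^m}\le C\norm\bu{H^m}\le Ce^{-\kappa t}.
\end{equation}
Thus $\rho(t)$ converges in $H^{m-1}\subset L^\infty$, at rate $\kappa$, to a profile $\rho_\infty$. The profile inherits the mass, the lower bound and the $H^m_\psi$ bound. In particular, $\kappa_*>0$.

It remains to improve the rate. We have $|\rho/\rho_\infty-1|\le Ce^{-\kappa t}$, and $\int\rho|\bu|^2=\min_{\mathbf c\in\R^d}\int\rho|\bu-\mathbf c|^2$. The energy identity \eqref{eq:energy} holds for the limit solution with kernel $\psi$. Together with the definition of $\kappa_*$, it gives
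\[
\frac{\mathrm d}{\mathrm dt}\int\rho|\bu|^2\le-2\kappa_*\bigl(1-Ce^{-\kappa t}\bigr)\int\rho|\bu|^2 .
\]
Hence $\norm{\bu(t)}2\le Ce^{-\kappa_*t}$. Now \eqref{eq:smoothing} with $\gamma=2\kappa_*+1$ gives the velocity estimate in \eqref{eq:main-decay}. The density estimate follows from \eqref{eq:rhot}.

(ii) Let $k_*=\int\psi<\infty$. Take $\rho_0\equiv1$ and $\bu_0=-(1+k_*)\sin x_1\,e_1$. By the maximum principle, any solution has the form $\bu=u\,e_1$. So $F=G/\rho$ is transported. Since $\cL\rho\le k_*\rho$,
\[
D_t\frac1\rho=F+\frac{\cL\rho}\rho\le F+k_* .
\]
Along the trajectory starting at the origin, $F=-1-k_*$. Therefore $1/\rho\le1-t$ on that trajectory, and the solution cannot exist up to time $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
After a Galilean change of variables and an enlargement of $M$, we may assume that the datum and its approximations from the preceding proof have zero momentum and size at most $M$. Mollification does not increase the distance of the range of the velocity from a line.

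By the preceding proof, there is $L=L(M)$ such that $\cN\le L$ for all time, for every unidirectional solution of \eqref{eq:EAS} with zero momentum and initial size at most $M$. Here $\cN$ is computed with $\cL$. We enlarge $L$ so that $\cN(0)\le L$ for every datum of size at most $M$, whether computed with $\cL$ or with $\cL_n$.

We claim that there is $\eta>0$ with the following property. For large $n$, every regularized solution whose initial velocity has range within $\eta$ of a line satisfies $\cN<L+1$ for all time.

Suppose not. A bound on $\cN$ controls $\norm\rho\infty$ and so prevents breakdown. Hence there are regularized solutions with $n_i\to\infty$ and $\eta_i\to0$ for which $\cN$ first reaches $L+1$ at finite times $T_i$. Passing to a subsequence, we apply Lemma~\ref{lem:compact}. The limiting datum is unidirectional, has zero momentum, and has size at most $M$. By Lemma~\ref{lem:unique}, the limit agrees on $[0,T_\infty)$ with the solution given by Theorem~\ref{thm:main}. The limit is continuous in time in the norms defining $\cN$, and it is constant after $T_\infty$. So it satisfies $\cN\le L$ on $[0,\infty)$. The uniform convergence in Lemma~\ref{lem:compact} now gives $L+1\le L+o(1)$. This contradiction proves the claim.

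The rest of the proof of Theorem~\ref{thm:main}(i) used only the bound on $\cN$, so it applies without change.
\end{proof}

\appendix

\section{The commutator and composition estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Write $h=\Delta_kg$ and $w=S_{k-3}v$. By \eqref{eq:cake}, $\cC(h,w)=\int_0^\infty T_r\dd\mu(r)$, where
\[
T_r(x)=\int_{B_r}h(x+z)\bigl(w(x)-w(x+z)\bigr)\dd z .
\]
Suppose first that $r\le2^{-k}$. Write $h(x+z)=h(x)+(h(x+z)-h(x))$. In the term containing $h(x)$, the first-order Taylor term of $w$ integrates to zero. By Bernstein's inequalities,
\[
\norm{T_r}2\le Cr^{d+2}\bigl(\norm h2\norm{\nabla^2w}\infty+\norm{\nabla h}2\norm{\nabla w}\infty\bigr)
\le Cr^{d+2}2^k\norm h2\norm{\nabla w}\infty .
\]
Suppose next that $r>2^{-k}$. Write $h=\nabla\cdot\mathbf h$ with $\norm{\mathbf h}2\le C2^{-k}\norm h2$. Integrating by parts in $z$,
\[
T_r(x)=\int_{\partial B_r}\mathbf h(x+z)\cdot\frac zr\,\bigl(w(x)-w(x+z)\bigr)\dd S(z)+\int_{B_r}(\mathbf h\cdot\nabla w)(x+z)\dd z .
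\]
Hence $\norm{T_r}2\le Cr^d2^{-k}\norm h2\norm{\nabla w}\infty$. In both cases,
\[
\norm{T_r}2\le C2^{-k}\norm h2\norm{\nabla w}\infty\int_{B_r}\min\{1,4^k|z|^2\}\dd z .
\]
Integrating against $\mu$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
The hypotheses give $\norm{g\circ A}p\le C\norm gp$ for $1\le p\le\infty$, and $\norm{I[g]}2\le C\norm g2$. Let $1\le l\le k$. By the chain rule, a derivative of order $l$ of $h\circ A$ is a linear combination of products
\[
\bigl((\nabla^jg)\circ A\bigr)\prod_i\nabla^{j_i}\nabla\zeta,\qquad j+\sum_ij_i=l-1,
\]
with $g=\nabla h$. By \eqref{eq:dI}, the same is true of a derivative of order $l$ of $I[h]$, with $g=h$, apart from the additional term $I[\nabla^lh]$.

For $l=1$ these products are bounded by $C\norm g\infty$. For $l\ge2$, apply H\"older's inequality with the exponents $2(l-1)/j$ and $2(l-1)/j_i$. Then apply the Gagliardo--Nirenberg inequality
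\[
\norm{\nabla^jg}{2(l-1)/j}\le C\norm g\infty^{1-j/(l-1)}\norm g{H^{l-1}}^{j/(l-1)}
\]
to $g$ and to $\nabla\zeta$. This bounds each product in $L^2$ by
\[
C\bigl(\norm g\infty+\norm g{H^{k-1}}\bigr)\bigl(1+\norm{\nabla\zeta}{H^{k-1}}\bigr),
\]
and both estimates follow.
\end{proof}

\end{document}
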